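\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\bt{\mathbf{t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hirota equations and EBTH: a short proof]{A short proof of the equivalence of the Milanov--Tseng Hirota equations and the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlet and van de Leur that the Hirota equations of Milanov and Tseng are equivalent to the extended bigraded Toda hierarchy. The tau function comes from one determinant identity and one application of a Bernoulli operator. The same identity yields a normalization of the dressing operators which is necessary for a tau function to exist and is missing from the original statement.
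\end{abstract}
\maketitle

\section*{Introduction}

The extended bigraded Toda hierarchy (EBTH) of Carlet~\cite{Car06} describes deformations of a difference operator $L=\Lambda^{-k}+\dots+u\Lambda^m$, where $k,m\geq1$. Some of its flows are generated by the roots of $L$ and come from the 2D Toda hierarchy~\cite{UT84}. The others are generated by $L^n\log L$. For $k=m=1$ it is the extended Toda hierarchy~\cite{CDZ}, which Milanov put in Hirota form~\cite{Mil07}.

Milanov and Tseng~\cite{MT08} found Hirota quadratic equations (HQE) for the total descendent potential attached to $\C P^1$ with two orbifold points, and conjectured that they describe the EBTH. Carlet and van de Leur~\cite{CvdL} confirmed this. Their theorem has two parts: a function solves the HQE exactly when the operators built from it solve the Sato--Wilson equations, and solutions of the Sato--Wilson equations have tau functions. We prove both parts in Theorem~\ref{main}.

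The hard part is the second. The argument of~\cite{CvdL}, like those of~\cite{Mil07,LHWC10}, follows Ueno and Takasaki. It derives three operator identities involving two Miwa shifts, extracts three residue identities from them, and eliminates the adjoint wave functions to reach compatibility conditions. For the details, and for the integration of these conditions, it relies on~\cite{UT84}. Bakalov and Yadavalli~\cite{BY}, following Takasaki~\cite{Tak10}, shortened the derivation of the bilinear equation, but they quote the existence of the tau function from~\cite{CvdL,LHWC10}.

We replace this construction by two observations. First, by a degree count, a single Miwa shift acts on both dressing operators through the same first order difference operator. All the compatibility conditions then reduce to the antisymmetry of a $2\times2$ determinant, and no adjoint wave functions enter. Second, a Miwa shift is the exponential of a vector field $\nabla$. The operator $\nabla/(e^\nabla-1)$ turns the compatibility conditions into the closedness of a $1$-form, whose primitive is $\log\tau$.

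The existence statement also needs a correction. As formulated in~\cite[Proposition~5]{CvdL}, for every pair of dressing operators, it is false. One must first multiply one of them by a series with constant coefficients, which does not change $L$. That this series does not depend on the logarithmic times follows from the same determinant, taken in size $k+m$.

Section~1 states the HQE. Section~2 rewrites them as a single operator identity and deduces the Sato--Wilson and Lax equations. Section~3 proves the converse and constructs the tau function. Section~4 explains why the normalization cannot be omitted. Sections~2 and~3.1 are a condensed form of the standard argument of~\cite{UT84,Mil07,CvdL}; no result of those papers is used.

\section{The Hirota quadratic equations of Milanov and Tseng}

We take the definitions from~\cite{MT08}, in the normalization of~\cite[Section~1]{CvdL}.

\subsection{Vertex operators}
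Fix $k,m\geq1$ and $Q\in\C^*$. The variables are $q^\alpha_n$, with $1\leq\alpha\leq k+m$ and $n\geq0$. We write $x$ for $q_0^k$ and call the others times. A \emph{function} is a formal power series in the times with coefficients in $\C[[x]]((\epsilon))$. The centre of the expansion is arbitrary, which allows for the dilaton shift. We put $f^{[r]}=f(x-r\epsilon)$, defined by Taylor's formula. We adjoin symbols $e^f$ for $f\in\epsilon^{-1}\C[[x]][\epsilon^{-1}]$, with $e^fe^g=e^{f+g}$, so that every function has an exponential. Throughout, $\tau=e^F$ for a function $F$.

There are two families of vertex operators, labelled by $i=1,2$. Put $k_1=k$ and $k_2=m$. In family $i$, let $\zeta$ be a root of $\zeta^{k_i}=\lambda$, and let $z=1/\zeta$. Set
\[
\mu_1=\zeta,\quad \mu_2=\frac Q\zeta,\quad
y_n=\frac{q^k_n}{n!},\quad v=\sum_{n\geq1}y_n\lambda^n,\quad
\gamma_{1,n}=\frac{c_n}{\epsilon k},\quad \gamma_{2,n}=-\frac{c_n}{\epsilon m},
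\]
where $c_n=1+\frac12+\dots+\frac1n$, and write $a^{\overline n}=a(a+1)\cdots(a+n-1)$. The vertex operators are
\[
\Gamma_i^\pm=\mu_i^{\mp(x+v)/\epsilon}\,e^{\pm\eta_i}\,\sigma_i^{\pm1},\qquad \sigma_i=\sigma_i(z)=e^{\nabla_i(z)},
\]
where
\begin{align*}
\eta_1&=\sum_{n\geq1}\gamma_{1,n}y_n\lambda^n-\frac1{\epsilon k}\sum_{n\geq0}\sum_{\alpha=1}^{k-1}\frac{\zeta^{nk+\alpha}}{(\alpha/k)^{\overline{n+1}}}\,q_n^{k-\alpha},\\
\eta_2&=\sum_{n\geq1}\gamma_{2,n}y_n\lambda^n+\frac1{\epsilon m}\sum_{n\geq0}\sum_{\alpha=1}^{m}\frac{\zeta^{nm+\alpha}}{(\alpha/m)^{\overline{n+1}}}\,q_n^{k+\alpha},\\
\nabla_1(z)&=\epsilon\sum_{n\geq0}\Big(\sum_{\alpha=1}^{k-1}(\alpha/k)^{\overline n}z^{nk+\alpha}\frac{\partial}{\partial q_n^{k-\alpha}}+\frac mk\,n!\,z^{nk+k}\frac{\partial}{\partial q_n^{k+m}}\Big),\\
\nabla_2(z)&=-\epsilon\partial_x-\epsilon\sum_{n\geq0}\sum_{\alpha=1}^{m}(\alpha/m)^{\overline n}z^{nm+\alpha}\frac{\partial}{\partial q_n^{k+\alpha}}.
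\end{align*}
These are the operators $\Gamma^{\pm a}_\infty$ and $\Gamma_\infty^{\pm b}$ of~\cite{CvdL}, with the branch recorded by the choice of $\zeta$.

\subsection{The quadratic equations}
Take two copies $\bt',\bt''$ of the times and an integer $r$. A prime denotes evaluation at $(x,\bt')$, and a double prime evaluation at $(x+r\epsilon,\bt'')$. The operator $\Gamma^{\delta\#}_\infty\otimes\Gamma^\delta_\infty$ of~\cite{MT08,CvdL} inserts $e^{(v'-v'')\partial_x}$ between the two factors of a tensor product. Thus $\tau$ \emph{satisfies the HQE} if, for every $r\in\Z$,
\begin{multline}\label{hqe}
\frac1k\sum_{\zeta^k=\lambda}\zeta^{1-k}\,(\Gamma_1^+\tau)'\,e^{(v'-v'')\partial_x}\,(\Gamma_1^-\tau)''\\
-\frac Qm\sum_{\zeta^m=\lambda}\zeta^{-1-m}\,(\Gamma_2^+\tau)'\,e^{(v'-v'')\partial_x}\,(\Gamma_2^-\tau)''
\end{multline}
contains no negative powers of $\lambda$. Here, and in all later bilinear identities, we expand in powers of $\bt'-\bt''$. Each coefficient in~\eqref{hqe} is a Laurent series in $\lambda^{-1}$ with values in differential operators in $x$, as the next computation shows.

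\section{From the Hirota equations to the Lax equations}

\subsection{A single residue}
Since
\[
e^{(v'-v'')\partial_x}\mu_i^{(x+v'')/\epsilon}=\mu_i^{(x+v')/\epsilon}e^{(v'-v'')\partial_x},
\]
the powers of $\mu_i$ in~\eqref{hqe} combine to $\mu_i^r$. Also $\zeta^{1-k}=\mu_1/\lambda$ in the first sum, and $Q\zeta^{-1-m}=\mu_2/\lambda$ in the second. Hence $\lambda$ times~\eqref{hqe} is $\Omega_1-\Omega_2$, where
\[
\Omega_i=\frac1{k_i}\sum_{\zeta^{k_i}=\lambda}\mu_i^{r+1}\,(\sigma_i\tau)'\,e^{\eta_i'-\eta_i''+(v'-v'')\partial_x}\,(\sigma_i^{-1}\tau)'' .
\]
The HQE say that $\Omega_1-\Omega_2$ contains only positive powers of $\lambda$.

As in~\cite{Tak10,BY}, we pass to the times $t_{1,n},t_{2,n}$ ($n\geq1$) of the 2D Toda hierarchy:
\begin{align*}
q_n^{k-\alpha}&=-\epsilon k\,(\alpha/k)^{\overline{n+1}}\,t_{1,nk+\alpha}&&(1\leq\alpha<k),\\
q_n^{k+\alpha}&=\epsilon m\,(\alpha/m)^{\overline{n+1}}\,t_{2,nm+\alpha}&&(1\leq\alpha<m),\\
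q_{n-1}^{k+m}&=\epsilon m\,n!\,(t_{2,nm}-t_{1,nk}).
\end{align*}
From now on $\bt=(t_{1,n},t_{2,n},y_n)_{n\geq1}$. These times are redundant: a function of $x$ and $\bt$ is a function of $q$ exactly when it is killed by all the derivations
\[
\delta_n=\partial_{t_{1,nk}}+\partial_{t_{2,nm}},\qquad n\geq1 .
\]
We call such functions \emph{reduced}. On them,
\begin{equation}\label{nabla}
\nabla_1(z)=-\sum_{n\geq1}\frac{z^n}n\partial_{t_{1,n}},\qquad
\nabla_2(z)=-\epsilon\partial_x-\sum_{n\geq1}\frac{z^n}n\partial_{t_{2,n}},
\end{equation}
and we use~\eqref{nabla} to define $\nabla_i$ and $\sigma_i$ on all functions. Thus
\[
\sigma_1f=f(x,\bt-[z]_1),\qquad \sigma_2f=f(x-\epsilon,\bt-[z]_2),
\]
where $[z]_i$ has components $t_{i,n}=z^n/n$ and all others zero. Moreover
\[
\eta_i+v\partial_x=\xi_i(\bt,\zeta)-\sum_{n\geq1}t_{1,nk}\lambda^n,\qquad
\xi_i(\bt,\zeta)=\sum_{n\geq1}\big(t_{i,n}\zeta^n+y_n\zeta^{nk_i}(\partial_x+\gamma_{i,n})\big).
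\]

The sum over $t_{1,nk}$ contributes the same factor to $\Omega_1$ and $\Omega_2$. This factor and its inverse contain no negative powers of $\lambda$, so we may drop it. Once it is dropped, $\delta_1$ acting on $\bt'$ multiplies $\Omega_i$ by $\lambda$. So if the coefficient of $\lambda^0$ in $\Omega_1-\Omega_2$ vanishes, so do those of all negative powers. Put $l=r+1$, and let $[\zeta^0]$ denote the constant term. The HQE are then equivalent to the statement that, for every $l\in\Z$,
\begin{equation}\label{res}
[\zeta^0]\;\mu_i^l\,(\sigma_i\tau)(x,\bt')\,e^{\xi_i(\bt'-\bt'',\zeta)}\,(\sigma_i^{-1}\tau)(x+(l-1)\epsilon,\bt'')
\end{equation}
is the same for $i=1$ and $i=2$.

\subsection{The operator identity}
Let $\Lambda$ be the shift, $\Lambda f=f^{[-1]}\Lambda$, regarded as a symbol which commutes with $\partial_x$. Put
\[
S=\Lambda^{-1},\qquad D_1=S,\qquad D_2=QS^{-1},
\]
so that $\mu_i$ is the value of $S$ at $D_i=\zeta$. Operators with index $i$ are Laurent series in $D_i^{-1}$. The \emph{left symbol} of $X=\sum X_nD_i^n$ is $X(\zeta)=\sum X_n\zeta^n$, and the \emph{right symbol} of $Y=\sum D_i^nY_n$ is $Y(\zeta)=\sum Y_n\zeta^n$. Multiplying out shows that the coefficient of $\Lambda^l$ in $XY$ is $[\zeta^0]\,\mu_i^lX(\zeta)Y(\zeta)^{[-l]}$.

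Given $\tau$, let $P_i$ have left symbol $p_i$ and let $\widetilde P_i$ have right symbol $\tilde p_i$, where
\begin{equation}\label{ptau}
\log p_i(z)=(\sigma_i(z)-1)F,\qquad \tilde p_i(z)=\big(\sigma_i(z)^{-1}\tau/\tau\big)^{[1]} .
\end{equation}
Thus $p_i=\sigma_i\tau/\tau$. Write $\xi_i(\bt)$ for $\xi_i(\bt,D_i)$. Divide~\eqref{res} on the left by $\tau(x,\bt')$ and on the right by $\tau(x+(l-1)\epsilon,\bt'')$. The result is the coefficient of $\Lambda^l$ in $P_i(\bt')e^{\xi_i(\bt'-\bt'')}\widetilde P_i(\bt'')$. So the HQE are equivalent to
\begin{equation}\label{op}
P_1(\bt')\,e^{\xi_1(\bt'-\bt'')}\,\widetilde P_1(\bt'')=P_2(\bt')\,e^{\xi_2(\bt'-\bt'')}\,\widetilde P_2(\bt'').
\end{equation}

\subsection{The Sato--Wilson and Lax equations}
Consider any pair
\[
P_1=1+\sum_{n\geq1}w_{1,n}\Lambda^n,\qquad P_2=e^\phi\Big(1+\sum_{n\geq1}w_{2,n}\Lambda^{-n}\Big),
\]
where $w_{i,n}$ and $\phi$ are reduced functions. The logarithm $\phi$ is part of the data. Put $L_i=P_iD_iP_i^{-1}$. We call $P_1,P_2$ \emph{dressing operators of the EBTH} if
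\begin{equation}\label{constraint}
L_1^k=L_2^m=:L
\end{equation}
and if the Sato--Wilson equations
\begin{equation}\label{sw}
(\partial_\theta P_1)P_1^{-1}=(B_\theta)_{>0},\qquad(\partial_\theta P_2)P_2^{-1}=-(B_\theta)_{\leq0}
\end{equation}
hold for $\theta=t_{1,n}$ ($k\nmid n$), $t_{2,n}$ and $y_n$. The subscripts refer to powers of $\Lambda$, and
\begin{gather*}
B_{t_{1,n}}=-L_1^n,\qquad B_{t_{2,n}}=L_2^n,\\
B_{y_n}=\frac2\epsilon L^n\Big(\log L-\frac{c_n}2\Big(\frac1k+\frac1m\Big)-\frac12\log Q\Big),
\end{gather*}
with $2\log L=\epsilon(\partial_xP_1)P_1^{-1}-\epsilon(\partial_xP_2)P_2^{-1}+\log Q$. This is the definition of~\cite{CvdL} in our times; the flow of $q_0^k$ is translation in $x$. By~\eqref{constraint},
\[
L=\sum_{s=-m}^ku_sS^s,\qquad u_k=1,\quad u_{-m}\text{ invertible},
\]
and~\eqref{sw} gives the Lax equations $\partial_\theta L=[(B_\theta)_{>0},L]$.

We claim that~\eqref{constraint} and~\eqref{sw} together are equivalent to the following condition: for every time $\theta$,
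\begin{equation}\label{A}
A_\theta:=(\partial_\theta P_i)P_i^{-1}+P_i(\partial_\theta\xi_i)P_i^{-1}\quad\text{is the same for }i=1,2.
\end{equation}
Indeed, in the direction $\delta_n$ this reads $L_1^{nk}=L_2^{nm}$, and these equations amount to~\eqref{constraint}. Given~\eqref{constraint}, we have $B_\theta=P_2(\partial_\theta\xi_2)P_2^{-1}-P_1(\partial_\theta\xi_1)P_1^{-1}$. So in the remaining directions~\eqref{A} reads $(\partial_\theta P_1)P_1^{-1}-(\partial_\theta P_2)P_2^{-1}=B_\theta$. The first term contains only positive powers of $\Lambda$ and the second contains none, so this is~\eqref{sw}.

Now suppose that $\tau$ satisfies~\eqref{op}. At $\bt'=\bt''$ we get $P_1\widetilde P_1=P_2\widetilde P_2$. The left side is $1+O(\Lambda)$ and the right side has no positive powers of $\Lambda$, so $\widetilde P_i=P_i^{-1}$. Differentiating~\eqref{op} in $\bt'$ at $\bt'=\bt''$ then gives~\eqref{A}. This proves the first implication.

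\begin{proposition}\label{forward}
If $\tau$ satisfies the HQE, then the operators $P_1,P_2$ defined by~\eqref{ptau} are dressing operators of the EBTH, and $L$ solves the Lax equations.
\end{proposition}

\begin{remark}
Milanov and Tseng~\cite{MT08} proved that Givental's total descendent potential of the Frobenius manifold $M_{k,m}$ of Laurent polynomials satisfies the HQE. By Proposition~\ref{forward} it is a tau function of the EBTH, as they conjectured.
\end{remark}

\section{From the Sato--Wilson equations to the Hirota equations}

\begin{theorem}\label{main}
\textup{(a)} A reduced $\tau$ satisfies the HQE if and only if the operators $P_1,P_2$ defined by~\eqref{ptau} are dressing operators of the EBTH.

\textup{(b)} Let $P_1,P_2$ be dressing operators of the EBTH. There is a unique series $C\in1+\Lambda^k\C((\epsilon))[[\Lambda^k]]$ such that the pair $P_1C,P_2$ is defined by~\eqref{ptau} from a reduced $\tau$. This pair consists of dressing operators with the same $L$, and $\tau$ satisfies the HQE. It is unique up to a factor depending only on the times $q_n^k$, $n>0$.
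\end{theorem}

For the rest of this section $P_1,P_2$ are dressing operators, with left symbols $p_1(z),p_2(z)$.

\subsection{The bilinear identity}

\begin{lemma}\label{transport}
The operator $U_i=P_i(\bt')\,e^{\xi_i(\bt'-\bt'')}\,P_i(\bt'')^{-1}$ is the same for $i=1,2$.
\end{lemma}

\begin{proof}
By~\eqref{A}, $A_\theta$ is a Laurent series in both $\Lambda$ and $\Lambda^{-1}$. So it is a Laurent polynomial, and it can multiply two-sided series. Both $U_i$ satisfy $\partial_{\theta'}U_i=A_\theta(\bt')U_i$ and equal $1$ at $\bt'=\bt''$. These conditions determine the expansion in $\bt'-\bt''$ degree by degree.
\end{proof}

We shall use the lemma with $\bt'-\bt''=\pm[z]_i$. Note that $e^{\xi_j(-[z]_i)}$ is $1-zD_i$ if $j=i$, and is $1$ otherwise.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
One direction is Proposition~\ref{forward}. For the other, suppose that the dressing operators come from $\tau$. By Lemma~\ref{transport}, \eqref{op} will follow once we show that the right symbol $p_i^*$ of $P_i^{-1}$ is $\tilde p_i$.

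Take $\bt'=\bt$ and $\bt''=\bt-[z]_i$ in the lemma. The coefficient of $\Lambda^0$ in $U_i=P_i(\bt)(1-zD_i)^{-1}P_i(\bt'')^{-1}$ is $p_i(\bt;z)\,p_i^*(\bt'';z)$. Comparing it with the same coefficient for the other index, we get
\[
p_1(\bt;z)\,p_1^*(\bt-[z]_1;z)=e^\phi/\sigma_1e^\phi,\qquad p_2(\bt;z)\,p_2^*(\bt-[z]_2;z)=1 .
\]
Since $p_i=\sigma_i\tau/\tau$ and $e^\phi=\tau^{[1]}/\tau$, both equations say that $\sigma_ip_i^*=\tau^{[1]}/\sigma_i\tau^{[1]}$. Hence $p_i^*=\tilde p_i$.
\end{proof}

\subsection{A determinant}
A \emph{point} is a pair $a=(i,z)$, with $i\in\{1,2\}$ and $z$ a formal variable. We write $p_a=p_i(z)$ and $\sigma_a=\sigma_i(z)$, and we put $\mu_a=1/z$ for $i=1$ and $\mu_a=Qz$ for $i=2$. For two points $a=(i,z)$ and $b=(j,w)$, let
\[
\kappa_{ab}=\begin{cases}\mu_b-\mu_a&\text{if }i=j,\\-\mu_a&\text{if }i=1,\ j=2,\\ \mu_b&\text{if }i=2,\ j=1.\end{cases}
\]
Then $\kappa_{ab}=-\kappa_{ba}$.

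\begin{lemma}\label{det}
For points $a_1,\dots,a_N$, the matrix $\Psi=\big(\mu_{a_s}^r\,p_{a_s}^{[r]}\big)_{0\leq r<N,\ 1\leq s\leq N}$ has determinant
\[
\det\Psi=\prod_{s<s'}\kappa_{a_sa_{s'}}\cdot\prod_{s=1}^N\sigma_{a_1}\cdots\sigma_{a_{s-1}}p_{a_s}.
\]
\end{lemma}

\begin{proof}
Let $a=a_1=(i,z)$. Take $\bt'=\bt-[z]_i$ and $\bt''=\bt$ in Lemma~\ref{transport}, and multiply on the left by $-1/z$ if $i=1$, or by $S$ if $i=2$. This gives
\begin{align*}
\sigma_a(P_1)\,(S-\mu_a)\,P_1^{-1}&=\sigma_a(P_2)\,(-\mu_a)\,P_2^{-1}&&(i=1),\\
\sigma_a(P_1)\,S\,P_1^{-1}&=\sigma_a(P_2)\,(S-\mu_a)\,P_2^{-1}&&(i=2).
\end{align*}
In each case the left side is $S$ plus lower powers of $S$, and the right side has no negative powers of $S$. So both sides equal $S-g$, where $g$ is free of $S$. Multiply on the right by $P_j$ and take left symbols at $b=(j,w)$:
\begin{equation}\label{darboux}
\mu_b\,p_b^{[1]}-g\,p_b=\kappa_{ab}\,\sigma_ap_b .
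\end{equation}
Both sides are power series in $z,w$ divided by $zw$. We may therefore put $b=a$, and then the right side vanishes.

For $r=N-1,\dots,1$ in turn, subtract $g^{[r-1]}$ times row $r-1$ of $\Psi$ from row $r$. By~\eqref{darboux}, the entry of row $r\geq1$ in column $b$ becomes $\kappa_{ab}\,\sigma_a(\mu_b^{r-1}p_b^{[r-1]})$, which is zero in the first column. Expand along that column and use induction on $N$.
\end{proof}

\subsection{The tau function}

\begin{proposition}\label{exist}
There is a function $F$, not necessarily reduced, with
\begin{equation}\label{F}
(\sigma_i(z)-1)F=\log p_i(z),\qquad i=1,2.
\end{equation}
It is unique up to adding a function of the $y_n$ alone. Each $G_l=\delta_lF$ is a function of the $y_n$ alone.
\end{proposition}

\begin{proof}
Take $N=2$ in Lemma~\ref{det} and exchange the two points. Both $\det\Psi$ and $\kappa_{ab}$ change sign, and $\kappa_{ab}$ is not a zero divisor. So $p_a\,\sigma_ap_b=p_b\,\sigma_bp_a$. With $f_i=\log p_i$, this gives
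\begin{equation}\label{cocycle}
(\sigma_i(z)-1)f_j(w)=(\sigma_j(w)-1)f_i(z),\qquad i,j=1,2.
\end{equation}
The logarithm introduces no constant, because $f_1(0)=0$ and $f_2(0)=\phi$, so that~\eqref{cocycle} is trivially true at $z=w=0$.

Let $\beta(X)=X/(e^X-1)$. Every term of $\nabla_i(z)$ contains $z$ or $\epsilon$, so $\beta(\nabla_i(z))$ is a well defined invertible operator on power series in $z$ whose coefficients are functions. Put $h_i(z)=\beta(\nabla_i(z))f_i(z)$. Then~\eqref{F} is equivalent to
\begin{equation}\label{grad}
\nabla_i(z)F=h_i(z),\qquad i=1,2.
\end{equation}
By~\eqref{nabla}, and since $h_1(0)=0$, these equations prescribe each derivative of $F$ in $x$, $t_{1,n}$ and $t_{2,n}$ exactly once. Applying $\beta(\nabla_i(z))\beta(\nabla_j(w))$ to~\eqref{cocycle} gives
\[
\nabla_i(z)h_j(w)=\nabla_j(w)h_i(z),
\]
which is the equality of the mixed derivatives. The formal Poincar\'e lemma, with the $y_n$ as parameters, gives existence and uniqueness. Finally $h_i$ is reduced, so $\nabla_i(z)G_l=\delta_lh_i(z)=0$.
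\end{proof}

It remains to make $F$ reduced.

\begin{lemma}\label{const}
Each $G_l$ belongs to $\C((\epsilon))$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{det} to the $N=k+m$ points with $z^{-k_i}=\lambda$. Explicitly, $\lambda=\rho^{-km}$, and the points are $(1,\omega\rho^m)$ with $\omega^k=1$ and $(2,\omega\rho^k)$ with $\omega^m=1$. By~\eqref{nabla}, the product of the corresponding shifts is
\[
\sigma_{a_1}\cdots\sigma_{a_N}=\exp\Big(-m\epsilon\partial_x-\sum_{l\geq1}\frac{\lambda^{-l}}l\delta_l\Big).
\]
By~\eqref{F}, the second product in Lemma~\ref{det} telescopes. Hence
\begin{equation}\label{wronskian}
\det\Psi=\kappa\,\exp\Big(F^{[m]}-F-\sum_{l\geq1}G_l\frac{\lambda^{-l}}l\Big),\qquad 0\neq\kappa\in\C((\rho)).
\end{equation}

Fix $n\geq1$, and put $V=\partial_{y_n}-\lambda^n\partial_x$ and $X=A_{y_n}-\partial_x\circ L^n$. By~\eqref{constraint} and~\eqref{A},
\[
LP_i=P_iD_i^{k_i},\qquad XP_i=\partial_{y_n}P_i-(\partial_xP_i)D_i^{nk_i}+\gamma_{i,n}P_iD_i^{nk_i}.
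\]
In particular the Laurent polynomial $X=\sum X_sS^s$ is free of $\partial_x$. For $r\in\Z$, let $\psi_r$ be the row vector $(\mu_a^rp_a^{[r]})_a$, so that $\Psi$ has rows $\psi_0,\dots,\psi_{N-1}$. Multiply the two identities on the left by $S^r$ and take left symbols:
\[
\lambda\psi_r=\sum_{s=-m}^ku_s^{[r]}\psi_{r+s},\qquad V\psi_r=\sum_sX_s^{[r]}\psi_{r+s}-\lambda^n\psi_r\Delta,
\]
where $\Delta$ is diagonal, with entries $\gamma_{i,n}$.

Since $u_k$ and $u_{-m}$ are invertible, the first relation expresses every $\psi_r$ through $\psi_0,\dots,\psi_{N-1}$, with coefficients polynomial in $\lambda$. The second then gives $V\Psi=M\Psi-\lambda^n\Psi\Delta$, with $M$ polynomial in $\lambda$. By Liouville's formula,
\[
V(\det\Psi)/\det\Psi=\tr M-\lambda^n\tr\Delta
\]
is a polynomial in $\lambda$. By~\eqref{wronskian}, its terms of negative degree are $-\sum_l(\partial_{y_n}G_l)\lambda^{-l}/l$. So $\partial_{y_n}G_l=0$.
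\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Write a series $C$ as $\exp\sum_lC_l\Lambda^{lk}/(lk)$, with $C_l\in\C((\epsilon))$. It commutes with $\Lambda$, $\partial_x$ and all $\partial_\theta$. Replacing $P_1$ by $P_1C$ therefore changes nothing in~\eqref{constraint} and~\eqref{sw}, and it adds $\sum_lC_lz^{lk}/(lk)$ to $\log p_1$. By Proposition~\ref{exist}, the solutions of~\eqref{F} for the new pair are
\[
F-\sum_{l\geq1}C_l\,t_{1,lk}+(\text{a function of the }y_n).
\]
They are reduced if and only if $C_l=G_l$ for all $l$, and Lemma~\ref{const} allows this choice. By part~(a), the resulting $\tau$ satisfies the HQE.
\end{proof}

\begin{remark}
That vertex operators act as Darboux transformations is classical~\cite{AvM}, and the elimination in Lemma~\ref{det} goes back to Crum~\cite{Crum}. For the EBTH, Bakalov and Yadavalli~\cite{BY} derive such Darboux formulas and generalized Fay identities from a given tau function. We reverse the order: \eqref{darboux} comes from a degree count, and the tau function comes from~\eqref{darboux}. The operator $\beta(\epsilon\partial_x)$ is used in~\cite{CDZ,Mil07} for the shift in $x$ alone; here it is applied to the whole Miwa shift. The vector field $V$ is the one used in~\cite{Tak10,BY} to treat the logarithmic times.
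\end{remark}

\section{On the normalization of the dressing operators}

The factor $C$ in Theorem~\ref{main} cannot be dropped. Suppose that $P_1,P_2$ are dressing operators which come from a reduced $\tau$. Then $P_1e^{\Lambda^k},P_2$ are again dressing operators, and their series $C$ is $e^{-\Lambda^k}\neq1$. By uniqueness, this pair does not come from any function of the variables $q$. This is why \cite[Proposition~5]{CvdL} has to be read up to a constant factor.

The compatibility conditions~\eqref{cocycle} do not detect the obstruction, because on functions of $q$ the two families of shifts are not independent. The product of the $k+m$ shifts in the proof of Lemma~\ref{const} acts on such functions simply as $x\mapsto x-m\epsilon$. Formula~\eqref{wronskian} gives the exact criterion: a pair of dressing operators has a tau function in the variables $q$ if and only if $\kappa^{-1}\det\Psi$ is independent of $\lambda$. Since $C$ does not affect $L$, every Lax operator obtained from dressing operators still comes from a solution of the HQE.

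\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler and P.~van Moerbeke, \emph{Birkhoff strata, B\"acklund transformations, and regularization of isospectral operators}, Adv. Math. \textbf{108} (1994), 140--204.

\bibitem{BY} B.~Bakalov and A.~Yadavalli, \emph{Darboux transformations and Fay identities for the extended bigraded Toda hierarchy}, arXiv:1812.00577.

\bibitem{Car06} G.~Carlet, \emph{The extended bigraded Toda hierarchy}, J. Phys. A \textbf{39} (2006), 9411--9435.

\bibitem{CDZ} G.~Carlet, B.~Dubrovin and Y.~Zhang, \emph{The extended Toda hierarchy}, Mosc. Math. J. \textbf{4} (2004), 313--332.

\bibitem{CvdL} G.~Carlet and J.~van de Leur, \emph{Hirota equations for the extended bigraded Toda hierarchy and the total descendent potential of $\C P^1$ orbifolds}, J. Phys. A \textbf{46} (2013), 405205. Numbering refers to arXiv:1304.1632.

\bibitem{Crum} M.~M.~Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

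\bibitem{LHWC10} C.~Li, J.~He, K.~Wu and Y.~Cheng, \emph{Tau function and Hirota bilinear equations for the extended bigraded Toda hierarchy}, J. Math. Phys. \textbf{51} (2010), 043514.

\bibitem{Mil07} T.~Milanov, \emph{Hirota quadratic equations for the extended Toda hierarchy}, Duke Math. J. \textbf{138} (2007), 161--178.

\bibitem{MT08} T.~Milanov and H.-H.~Tseng, \emph{The spaces of Laurent polynomials, Gromov--Witten theory of $\mathbb{P}^1$-orbifolds, and integrable hierarchies}, J. Reine Angew. Math. \textbf{622} (2008), 189--235.

\bibitem{Tak10} K.~Takasaki, \emph{Two extensions of 1D Toda hierarchy}, J. Phys. A \textbf{43} (2010), 434032.

\bibitem{UT84} K.~Ueno and K.~Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. \textbf{4} (1984), 1--95.

\end{thebibliography}

\end{document}
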